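# Coloring Berge graphs with no balanced skew-partition in cubic time, and their induced subgraphs in quartic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Trotignon, Trunck and Vušković colored Berge graphs with no balanced skew-partition in time O(n⁷). We give a deterministic combinatorial O(n³) algorithm, which also solves the weighted problem. We also color every induced subgraph of such a graph in time O(n⁴), without access to the supergraph.

## 1. Introduction

A graph is *Berge* if it has no odd hole and no odd antihole; equivalently, it is perfect [4]. A *skew-partition* of G is a partition (U,W) of V(G) such that G[U] and the complement of G[W] are disconnected. It is *balanced* if no odd induced path of length greater than one has ends in W and interior in U, and no such antipath has ends in U and interior in W.

Let 𝓑 be the class of Berge graphs with no balanced skew-partition. Let 𝓗 be the class of their induced subgraphs. Both classes are closed under complementation, and 𝓗 is strictly larger than 𝓑.

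**Previous results.** To our knowledge, the best bounds for combinatorial algorithms on 𝓑 are those of Chudnovsky, Trotignon, Trunck and Vušković [5], who extended [12]. They are O(n⁵) for a maximum weight stable set and O(n⁷) for unweighted coloring. Their method handles a graph in 𝓗 only when a supergraph in 𝓑 is supplied. They ask whether one of polynomial size exists and can be found. Their subroutine for finding a single 2-join, from [2], already takes O(n⁴) time.

All perfect graphs can be colored in polynomial time by the ellipsoid method [9]. Ahmadi, Kothari and Tang [1] recently did this by walk counting, which implements multiplicative weights for a semidefinite program. A decomposition algorithm [3] takes time $O(n^{(\omega+1)^2})$. We know of no implementation of these general methods that attains the bounds below.

**New results.**

**Theorem 1.** Given G ∈ 𝓑 with nonnegative integer weights w, one can find a maximum weight clique, a maximum weight stable set and an optimal weighted coloring in time O(n³). The coloring consists of O(n) stable sets with integer multiplicities, covering each vertex v exactly w(v) times.

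**Theorem 2.** Given only a graph G ∈ 𝓗, one can color it optimally in time O(n⁴). After O(n⁴) preprocessing, a maximum weight stable set or clique can be found in time O(n³) for any nonnegative integer weights.

**Theorem 3.** Every perfect graph G can be colored optimally in O(n²) time plus O(n) computations of a maximum weight stable set or clique of G, with weights at most n.

The reduction of [9], as presented in [1,5], uses O(n²) such computations. Theorem 2 removes the need for a supergraph, but does not decide whether a small one exists.

Membership in the class is a promise. Arithmetic has unit cost, and all numbers that occur are polynomially bounded in n and the largest input weight. We use the classical cubic algorithms for maximum flow and weighted bipartite matching [11].

**Sources of ideas.** We use the structure theory of [5] and adapt the weighted gadgets of [5,12]. Searching for a 2-join along a spanning tree, and gluing colorings across it, go back to [7]. A reduction from 2-joins to 1-joins by guessing an edge appears in [10]. Lemma 7 is modeled on partition refinement for modular decomposition.

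## 2. Preliminaries

A *trigraph* T is given by a symmetric matrix M with off-diagonal entries 1 (*strong edge*), 0, or ∗ (*switchable pair*). Complementation exchanges 0 and 1. "Complete" and "anticomplete" mean that all relevant entries are 1 and 0, respectively. Neighbors, triangles and connectivity refer to the *full graph*, in which ∗ is read as 1. Antineighbors and anticomponents are neighbors and components in the complement. T is *Berge* if every way of deciding its switchable pairs gives a Berge graph.

A trigraph is *basic* if it or its complement is one of the following.

- *Bipartite:* the full graph is bipartite.
- *Line:* the full graph is the line graph of a bipartite *root* graph, and no switchable pair lies in a triangle.
- *Doubled:* there is a partition (P,Q) with no switchable pair across, in which the components of P and the anticomponents of Q have at most two vertices. Each vertex of Q has exactly one neighbor in each two-vertex component of P. Each vertex of P has exactly one neighbor in each two-vertex anticomponent of Q.

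Each basic class is closed under deleting vertices and deciding switchable pairs [5].

Let 𝓕₀ consist of the Berge trigraphs with no balanced skew-partition (in the sense of [5]) whose switchable pairs form vertex-disjoint *markers*. There are three kinds of marker:

- a single switchable pair ab;
- a *light* marker: switchable pairs ac and cb, with M(a,b)=0 and the *center* c anticomplete to all other vertices;
- a *heavy* marker, which is a light marker of the complement.

A *cut* is a partition (X,Y) with no switchable pair across. Its *rank* is the rank of M[X,Y] over ℚ. It is *simple* if there are partitions

X = A∪B∪C∪D and Y = A′∪B′∪C′∪D′,

with possibly empty parts, such that:

- A is complete to A′ and anticomplete to B′, while B is complete to B′ and anticomplete to A′;
- C and C′ are anticomplete to the opposite side;
- D and D′ are complete to the opposite side.

We keep this notation throughout. Necessarily,

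C or D′ is empty, and D or C′ is empty. (1)

If D=D′=∅, we call the cut a *2-join*. If C=D=∅, we call X a *homogeneous pair*. By (1), every simple cut is a 2-join of T or of its complement, or has a homogeneous pair as a side.

A simple cut is *good* if A, B, A′, B′ are nonempty and |X|,|Y| ≥ 4. A good 2-join is *even* if a shortest A–B path in T[X] has even length.

For a good cut, the *block* T_Y is obtained by deleting all of X except one vertex a∈A and one vertex b∈B, and turning a,b into a marker. For an even 2-join we add a light center. For an even 2-join of the complement we add a heavy center. Otherwise we make ab switchable. The block T_X is defined symmetrically, with marker a′,b′ and possibly c′.

We use the following results of [5], numbered as in its arXiv version. Let T ∈ 𝓕₀.

- **(F1)** Neither T nor its complement has a *star cutset*: a set of at least two vertices, one complete to the others, whose deletion leaves a disconnected trigraph (2.6).
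- **(F2)** If T is not basic, it has a good cut (3.1, 3.2).
- **(F3)** Both blocks of a good cut lie in 𝓕₀, and their new markers have the same kind (2.4, 9.1, 9.2, 10.1).

Given disjoint sets A, B, C in a graph, a *link* is an induced path from A to B with interior in C. The first assertion below is essentially from [12].

**Lemma 4.** In a graph with nonnegative weights, let f₀, f_A, f_B, f_AB be the maximum weights of stable sets in C, A∪C, B∪C, A∪B∪C. Put δ = f_A+f_B−f₀−f_AB. If δ>0 there is an odd link, and if δ<0 there is an even link. If all links have length at least ℓ, then ⌊ℓ/2⌋|δ| ≤ f₀.

*Proof.* If δ>0, choose stable sets S₁,S₂ attaining f_A,f_B. If δ<0, choose them attaining f_AB,f₀. Let Γ be the bipartite graph induced on S₁△S₂.

Suppose L⊆V(Γ) meets every A–B path of Γ. Delete L, and exchange S₁ and S₂ on the components of Γ−L that meet B. The resulting stable sets are feasible for the other two maxima. Hence w(L) ≥ |δ|.

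In particular L≠∅, so Γ has an A–B path. A shortest one is a link of the stated parity. For each odd i<ℓ, the vertices at distance i from A in Γ form such a set L. These ⌊ℓ/2⌋ sets are disjoint subsets of S₂∩C. ∎

**Lemma 5.** Let T ∈ 𝓕₀ have at least eight vertices. If T or its complement is disconnected, then T is basic. Otherwise:

1. neither has a cut of rank at most one with both sides of size at least two;
2. a cut with both sides of size at least four is good if and only if it has rank at most two in T or in its complement.

*Proof.* Suppose T is disconnected. If it has no strong edge, it is bipartite. The ends of a strong edge form a star cutset, unless they form one of exactly two components. In that case the other component contains a strong edge whose ends form a star cutset. Now assume that T and its complement are connected.

In a cut of rank one, the crossing edges form a complete bipartite graph between some sets A and A′. If X≠A, then A together with a vertex of A′ is a star cutset. So X=A and likewise Y=A′, which disconnects the complement. This proves 1.

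A good cut has rank at most two if D or D′ is empty. Otherwise C=C′=∅, and it has rank at most two in the complement.

Conversely, let M[X,Y] have rank two, and take two independent rows. If they exhibit all three column patterns 10, 01, 11, then their span contains no other nonzero 0/1 vector. Otherwise there are only two distinct nonzero columns. So we may assume that X consists of two classes A,B of equal nonzero rows and a class C of zero rows. Partition Y by adjacency to A and B.

If C and D′ are both nonempty, then A∪B together with a vertex of D′ is a star cutset. So the cut is simple. Suppose B′=∅. Then D′≠∅ and C=∅. If C′≠∅, then A′∪D′ together with a vertex of A is a star cutset. If C′=∅, the cut has rank at most one in the complement. Thus B′≠∅, and similarly A′≠∅. ∎

**Lemma 6.** Let (U,W) be a good cut of a block T_Y, with the new marker in U. Its *lift*, obtained by replacing that marker by X, is a good cut of T. Lifting does not decrease the rank, in T or in its complement.

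*Proof.* Put A and B in the classes of a and b. Put C in the class anticomplete to W, and D in the class complete to W. A vertex of W anticomplete to U lies in C′, so it is anticomplete to X. A vertex of W complete to U lies in D′, so it is complete to X. Hence the lift is good. The row on W of each marker vertex is also the row of a vertex of X, which gives the rank statement. ∎

## 3. Decomposing in cubic time

Let Λ be a U×U matrix with entries in {0,1,−1,∗}, and let ∅≠R⊆U. Call a nonempty set Z⊆U∖R *thin* if Λ[U∖Z,Z] contains no ∗ and has rank at most one.

**Lemma 7.** Suppose Λ[U∖Z,Z]≠0 for every nonempty Z⊆U∖R. In time O(|U|²) one can find disjoint thin sets such that every thin set lies in one of them.

*Proof.* Draw an arc u→v when Λ(u,v)≠0. The *gates* of a thin set Z are its vertices with an in-neighbor outside Z. All gates have the same in-neighbors outside Z. Every vertex of Z is reachable from a gate within Z, since no arc enters the set of unreachable vertices.

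Start with the one-part partition of U∖R. We refine it without splitting any thin set. For each part W, classify the columns of Λ[U∖W,W] as starred (containing ∗), zero or nonzero. Group the nonzero columns by equality up to sign. Process a part W with |W|>1 as follows.

If a column is starred, its vertex lies in no thin set, so split it off. Otherwise, if there is only one nonzero group, W is thin and we leave it.

In the remaining case, color one nonzero group red and the other nonzero groups blue. Alternately *scan* an unscanned red vertex and an unscanned blue vertex. Scanning u gives its color to all its uncolored out-neighbors in W. Stop as soon as every vertex of one color has been scanned. Split W into the set W₁ of vertices of that color and W₂=W∖W₁.

Consider a thin set Z⊆W. Its non-gates start uncolored. Its gates either start with a common color, or are all colored by the first scan that reaches Z. After that, the other color cannot enter Z. By reachability, if Z meets W₁ then Z⊆W₁.

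There are at most 2|W₁| scans, each costing O(|W|), and |W₂| ≥ max(1,|W₁|−1). So scanning costs O(|W₁||W₂|). After either kind of split, we update the column groups by reading Λ[W₁,W₂] and Λ[W₂,W₁] row by row, normalizing each column so that its first nonzero entry is 1. This also costs O(|W₁||W₂|).

Each pair of vertices is separated at most once, so the total time is O(|U|²). Output the final parts that are thin. ∎

**Lemma 8.** Let T be a trigraph with no cut of rank at most one having both sides of size at least two. Let xy be a strong edge and ∅≠R⊆V(T)∖{x,y}. Consider the cuts (X,Y) of rank at most two with x∈X, |X|≥2 and R∪{y}⊆Y. Their maximal sides X pairwise meet only in x, and can all be found in time O(n²). The same holds for 2-joins in place of cuts of rank at most two.

*Proof.* On U=V(T)∖{x,y}, define

Λ(u,v) = M(u,v) − M(u,x)M(y,v),

with value ∗ if any of these three entries is ∗. Eliminating with the pivot M(y,x)=1 shows that (X,Y) is a cut of rank at most two exactly when X−x is thin. It has rank one exactly when Λ[Y−y,X−x]=0. So Lemma 7 applies.

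For 2-joins, also replace by ∗ each nonzero Λ(u,v) with M(u,x)=1 or M(y,v)=1. Thinness now says that the crossing edges form one complete bipartite graph containing xy, and at most one other, vertex-disjoint from it. ∎

A *decomposition tree* is a binary tree of trigraphs in 𝓕₀ with basic leaves. The children of a node T are the blocks T_X,T_Y of a good cut with |X|≤|Y|. Put s(T)=max(1,|V(T)|−6), s₁=|X|−3 and s₂=|Y|−3. Then

s(T_X) ≤ s₁, s(T_Y) ≤ s₂, 1 ≤ s₁ ≤ s₂, s₁+s₂ = s(T). (2)

**Proposition 9.** A decomposition tree of T₀ ∈ 𝓕₀ can be computed in time O(n³).

*Proof.* We construct the sequence T₀,T₁,… of successive larger blocks. For σ∈{+,−}, write T^σ for T or its complement, respectively. We keep two partitions Π⁺,Π⁻ of the vertices of the current Tᵢ, each having every marker inside a part. The invariant is:

*A good cut of Tᵢ whose lift has rank at most two in T₀^σ splits no part of Π^σ.*

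Initially the parts are the markers and the remaining single vertices.

Stop if Tᵢ has fewer than eight vertices, if it or its complement is disconnected, or if both partitions have a single part. In each case Tᵢ is basic, by (F2) and Lemmas 5 and 6.

Otherwise choose σ and an edge xy of Tᵢ^σ between different parts of Π^σ. This edge is strong. Fix five other vertices; any cut has three of them on one side. Apply Lemma 8 to Tᵢ^σ for each triple R of these vertices and both orders of x,y. In time O(n²), this decides whether x and y are separated by a cut of rank at most two with both sides of size at least four.

- If not, merge the parts of Π^σ containing x and y.
- If so, the cut is good. Let Tᵢ₊₁ be the larger block. In both partitions, delete the replaced side and add the new marker as a part.

Both steps preserve the invariant, by Lemma 6. By (2) there are O(n) steps of the second kind, and hence O(n) merges. So the sequence costs O(n³).

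Finally, recurse on the smaller blocks. Their s-values are at most s(T₀)/2 and sum to at most s(T₀). Their cubes therefore sum to at most s(T₀)³/4, and the total time is O(n³). ∎

## 4. Proof of Theorem 1

### Weighted trigraphs

For cliques and colorings, we read the switchable pairs of light markers as strong edges and those of heavy markers as non-edges. The remaining switchable pairs are disjoint.

A *weighting* gives each vertex an integer w(v)≥0. It gives each remaining switchable pair an integer *allowance* o(ab), with 0≤o(ab)≤min(w(a),w(b)).

A clique is a set of pairwise neighbors. Its weight is the sum of its vertex weights minus the allowances of the switchable pairs it contains. Let ω denote the maximum clique weight.

A *k-coloring* assigns to each v a set φ(v) of w(v) colors from a palette of size k. The sets must be disjoint on strong edges, and |φ(a)∩φ(b)|≤o(ab) on switchable pairs. Thus every clique receives at least as many colors as its weight. We store a coloring as a list of *batches*, each a color class with a multiplicity.

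The *expansion* of T is the following weighted graph. For each switchable pair ab, split a into adjacent vertices a and â, of weights w(a)−o(ab) and o(ab). They have the same other neighbors, except that only a is adjacent to b. This preserves ω, and colorings of the expansion give colorings of T. The expansion is Berge, because no hole or antihole of length at least five contains two vertices with nested neighborhoods.

**Lemma 10.** For a weighted basic trigraph in 𝓕₀ with m vertices, one can find a maximum weight clique and an ω-coloring with O(m) batches in time O(m³).

*Proof.* Bipartite and line trigraphs and their complements are recognized in time O(m³), together with their bipartitions or roots [5, proof of 5.1].

For a doubled trigraph, a two-vertex component of P determines the partition: the other vertices of P are those anticomplete to it. A two-vertex anticomponent of Q does so similarly. Each guess can be checked in time O(m²). If there is a switchable pair, it is a correct guess of one of these two kinds. Otherwise T is a graph. If it is split, a split partition works. If not, deleting vertices while it stays non-split finds an induced 2K₂ or C₄ in time O(m³) [8]. One of its six pairs is a correct guess.

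We now treat the five classes. Selecting a prescribed number of colors from a union of batches splits at most one batch, and we make only O(m) such selections.

*Bipartite.* Cliques have at most two vertices. Give each v the first w(v) colors if it is on one side, and the last w(v) colors otherwise.

*Line.* The expansion is the line graph of a bipartite graph: add â as a pendant edge at the end of a not shared with b. Its cliques are stars. Take two copies of the root, and join each vertex to its copy by an edge that raises its weighted degree to ω. This weighted graph is bipartite and regular. Repeatedly subtract a perfect matching with the largest possible multiplicity. Each round removes one of the O(m) edges and takes time O(m²).

*Complement of bipartite.* The expansion has a bipartite complement. A maximum flow in that complement, with the weights as vertex capacities, gives the color classes of size two. The remaining classes are singletons. A minimum cut gives a clique whose weight is the number of colors. Canceling cycles makes the support of the flow a forest in time O(m³).

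*Complement of line.* Modify the expansion by making â nonadjacent to a and giving â the original weight w(a). This preserves ω, and the complement is a line graph of a bipartite graph as above. The Hungarian method finds a maximum weight matching of the root, and a cover of its edge weights by stars of total multiplicity ω. These stars are the color classes. Discard surplus colors, and give the original vertex a the colors of the new a together with o(ab) further colors of â.

*Doubled.* The neighbors in Q of a vertex of P are pairwise strongly adjacent, and two adjacent vertices of P have no common neighbor. So a maximum clique is a component of P, a vertex of P with its neighbors in Q, or a union of best cliques of the anticomponents of Q.

Color Q with ω(Q) colors, using a separate palette for each anticomponent. Then replace shared occurrences of colors by unused colors, until no color is shared or all ω colors are used. For x∈P, let Lₓ be the set of colors absent from its neighbors in Q. Then |Lₓ|≥w(x). For a component {x,y} of P, the lists Lₓ and L_y either cover the palette or are disjoint. Using private colors first, we can color x and y with overlap at most max(0,w(x)+w(y)−ω), which is permitted. ∎

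### Cliques

Consider a node T of the decomposition tree, with cut (X,Y). Put

g₀=ω(D), g_A=ω(A∪D), g_B=ω(B∪D), g_AB=ω(A∪B∪D),

p=g_A−g₀, q=g_B−g₀, δ=g_A+g_B−g₀−g_AB.

The four g-values and ω(X) are obtained by five recursive calls on T_X, with weight zero on unwanted vertices and allowance zero on pairs meeting them.

Clearly δ≤min(p,q). Moreover, δ≥0 if the marker is a single pair, and δ≤0 if it is heavy. To see this, apply Lemma 4 to the sets arising from A, B, D in the complement of the expansion of T_X. A link of the wrong parity would form an odd hole with the marker.

Keep the weighting on Y. Weight the marker of T_Y, and define d, as follows.

| Marker | w(a) | w(b) | Other | d |
|---|---|---|---|---|
| pair | p | q | o(ab)=δ | g₀ |
| heavy | p−δ | q−δ | w(c)=−δ | g₀+δ |
| light | p | q | w(c)=0 | g₀=0 |

Here d≥0, since g_AB≤g_A+g_B. Allow a clique of the marker to use neither of a,b, only a, only b, or both. Its maximum weight plus d is then g₀, g_A, g_B or g_AB, respectively. (In the light case, A is anticomplete to B.) Cliques meeting C lie inside X. Hence

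ω(T) = max(ω(X), d+ω(T_Y)). (3)

A maximum clique is recovered by substituting the appropriate clique of X for the marker. By (2), the time satisfies t(s) ≤ 5t(s₁)+t(s₂)+O(s²). Since s³−5s₁³−s₂³ ≥ 2s₁s₂² ≥ s²/2, we get t(s)=O(s³).

### Colorings

Given k≥ω(T), we construct a k-coloring using one coloring call on each block.

**Extension step.** Suppose C=∅ and Y has been k-colored. Let L_A and L_B be the sets of colors absent from A′∪D′ and from B′∪D′. Assume

|L_A∩L_B| ≥ g₀, |L_A| ≥ g_A, |L_B| ≥ g_B, |L_A∪L_B| ≥ g_AB. (4)

The marker of T_X is not light. Set w(a′)=|L_B∖L_A| and w(b′)=|L_A∖L_B|, with allowance or center weight zero. By (4), ω(T_X)≤|L_A∪L_B|.

Color T_X from the palette L_A∪L_B. Rename colors so that φ(a′)=L_B∖L_A and φ(b′)=L_A∖L_B. Then A, B and D use only colors of L_A, L_B and L_A∩L_B, respectively. By (1), this extends the coloring of Y to T.

**Case 1: C=∅.** Weight T_Y as in the table. By (3), we can color it with k−d of the k colors. The d unused colors, together with the colors on cliques of the marker, show that (4) holds. Apply the extension step.

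**Case 2: C≠∅.** Now D′=∅, and the marker is not heavy. Put h=k−g₀. In T_X set w(a′)=h−p and w(b′)=h−q. Set o(a′b′)=max(0,h−p−q), or w(c′)=min(p,q) if the marker is light.

A clique containing exactly one of a′,b′ has weight at most k. A clique containing both has weight at most g₀+h=k. So ω(T_X)≤k, and we k-color T_X.

*Suppose D≠∅.* Then Y=A′∪B′. Since k≥ω(T), we have ω(A′)≤w(a′) and ω(B′)≤w(b′). Also,

ω(Y) ≤ min(h, w(a′)+w(b′)) ≤ |φ(a′)∪φ(b′)|.

So the extension step applies with X and Y exchanged.

*Suppose D=∅.* In T_Y set w(a)=p and w(b)=q. Set o(ab)=max(0,p+q−k), or w(c)=k−max(p,q) if the marker is light. No vertex of Y is adjacent to both a and b, so ω(T_Y)≤k. Color T_Y with k colors.

The weights force |φ(a)∩φ(b)| to equal max(0,p+q−k), or min(p,q) in the light case. Likewise, the complements of φ(a′) and φ(b′) have sizes p and q, and that same intersection size. Rename colors so that these complements equal φ(a) and φ(b). The colorings of X and Y are then compatible.

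**Running time.** Each renaming matches a bounded number of groups of colors with groups of equal size. Merging their batch lists produces at most the sum of the two numbers of batches, plus O(1). By (2), the coloring at a node therefore has O(s) batches, and merging costs O(s²).

The coloring time satisfies t(s) ≤ t(s₁)+t(s₂)+O(s₁³+s²), so it is O(s³). Taking k=ω(G) at the root gives an optimal coloring. Stable sets are cliques of the complement. With Proposition 9, this proves Theorem 1. ∎

## 5. Proof of Theorem 3

We follow [9], but keep the list of cliques from one color class to the next.

Maintain the uncolored set U, the number k=ω(G[U]), and a list of cliques Kᵢ with |Kᵢ∩U|=k. The list is initially empty. While k>0, weight each vertex of U by the number of listed cliques containing it, and find a maximum weight stable set S⊆U. Any class of a k-coloring of G[U] meets every Kᵢ, so S does too. Then find a maximum clique K of G[U∖S].

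- If |K|=k, append K to the list.
- Otherwise output S as a color class, and replace U by U∖S and k by k−1.

Both steps preserve the invariant. Consider the space of real vectors supported on U whose sum on every Kᵢ is zero. Shrinking U does not enlarge this space. Appending K lowers its dimension, since the vector **1**_U−k**1**_S lies in it but has sum k on K. So each step occurs at most n times. Apart from the optimization calls, a round takes O(n) time. ∎

## 6. Proof of Theorem 2

By Theorem 3 and complementation, it suffices to prove the assertion about stable sets. Write α for the maximum weight of a stable set.

### A structure theorem

A *thread* is an induced path whose interior vertices have degree two. A vertex set is *trivial* if it has at most three vertices or lies in a thread. The *2-core* of a graph is obtained by repeatedly deleting vertices of degree at most one. A *cograph* is a graph with no induced four-vertex path.

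Let E⁻ be the set of edges uv with N[v]⊆N[u]. Let E⁺ be the set of non-edges uv for which N(u) consists of N(v) and one further vertex.

We enlarge 𝓗 slightly. Let 𝓚₀=𝓗. Obtain 𝓚ᵢ₊₁ from 𝓚ᵢ by adding each graph G that has a thread of length at least 50 whose lengthening by two gives a graph G° ∈ 𝓚ᵢ. Let 𝓚 be the union of these classes.

By induction, every graph in 𝓚 is Berge. Each 𝓚ᵢ is also hereditary: deleting a vertex off the thread commutes with lengthening, and deleting one on it gives an induced subgraph of G°.

**Proposition 11.** Every G ∈ 𝓚 satisfies one of the following.

- **(a)** At most eight vertices have degree at least three.
- **(b)** Some vertex is simplicial, that is, its neighborhood is a clique.
- **(c)** For some v, the 2-core of G−N[v] is a cograph.
- **(d)** G or its complement has a cut of rank at most one with both sides of size at least two.
- **(e)** G has a simple cut with both sides nontrivial.
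- **(f)** E⁻ is a matching and G−E⁻ is bipartite, or E⁺ is a matching and G+E⁺ is the line graph of a bipartite graph.

*Proof.* First let G be an induced subgraph of H ∈ 𝓑. Suppose (a)–(e) fail. Then G has at least nine vertices, minimum degree at least two, and no twins.

**Step 1: a skeleton.** Descend a decomposition tree of H. The cut at each node lifts to a good cut of H, by Lemma 6. Since (e) fails, one side of the lift meets V(G) in a trivial set. Move to the block in which that side is replaced by a marker.

We reach a basic trigraph T. Each of its markers, with ends aⱼ,bⱼ, stands for a side Xⱼ of a good cut of H. The vertices aⱼ,bⱼ represent the classes A,B of that side. The sets Xⱼ and the unmarked vertices partition V(H), and every Xⱼ∩V(G) is trivial.

Obtain S from T by deleting all centers and making every aⱼbⱼ switchable. Call a trigraph *linear* if its full graph is the line graph of a triangle-free graph and no switchable pair lies in a triangle. We claim:

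S or its complement is triangle-free, linear or doubled. (5)

This is immediate if T has no center. Otherwise, by symmetry, suppose it has a light one. Then it has no heavy one. The light marker is a triangle of the complement with two switchable pairs, so T must be bipartite or line. The ends of a light marker have no common neighbor except the center, because they come from a 2-join. Making them a switchable pair therefore creates no triangle. In the line case, the operation contracts an edge of the root whose ends have degree two. This proves (5).

**Step 2: the pieces.** Fix Z=Xⱼ∩V(G), and restrict its classes A,B,C,D to G. A vertex of D would satisfy (c) with an empty 2-core, so D=∅. We claim that one of the following holds:

1. C=∅ and |A|,|B|≤1;
2. up to symmetry, A={a,â}, B={b}, C=∅, and b is adjacent to a but not to â;
3. G[Z] is a link of length at least two.

If |Z|≤3 and C=∅, the failure of (d) gives 1 or 2. If |Z|≤3 and C≠∅, the failure of (b) makes Z a thread. So assume that Z lies in a thread P. At least seven vertices lie outside P. If Z is stable, then 1 holds.

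Otherwise take a component K of G[Z] with at least two vertices. Since (d) fails, the ends of K have distinct nonempty neighborhoods outside Z. So one end is in A, the other is in B, and the interior is in C. If Z=K, then 1 or 3 holds.

If Z≠K, follow P from a suitable end x of K to the next vertex x′ of Z. The vertex y preceding x′ is outside Z, so it is adjacent to the end of K in the class of x′. As P is induced, that end is x. Thus y is the only outside neighbor of that class, and N(y)={x,x′}. Then Z∪{y} is a side of a cut as in (d), a contradiction. This proves the claim.

Delete from S the vertices that represent nothing in G; this preserves (5). Now G arises from S by treating each switchable pair ab in one of three ways:

- decide it;
- replace it by a thread from a to b;
- make it an edge, and add a *copy* â of one end a, with the same neighbors as a except b.

We call {a,â} a *couple*, and its members *partners*. Partners may or may not be adjacent. Distinct couples are disjoint, and are complete or anticomplete to each other.

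**Step 3: the three cases.**

*S is triangle-free.* Without its copies, G is triangle-free and Berge, hence bipartite. So deleting the edges within couples makes G bipartite. These edges belong to E⁻.

Suppose another edge uv has N[v]⊆N[u]. Every triangle contains a couple, so each neighbor of v other than u is a partner of u or of v. If both partners exist, they are adjacent. Thus v is simplicial, a contradiction. Hence (f) holds.

*S is linear.* A switchable pair corresponds to a vertex of degree two in the root. Keep that vertex, split it or replace it by a path, as appropriate. Add each copy â as a pendant edge at the other end of a. This gives a triangle-free graph R whose line graph is G with all couples made adjacent. An odd cycle of R would give an odd hole of G, so R is bipartite.

All nonadjacent couples belong to E⁺. Suppose another non-edge uv has N(u)=N(v)∪{z}. Then u,v are disjoint edges of R. They have exactly two common neighbors, with which they form a 4-cycle of R. Let W consist of these four edges and any partners of u,v; such partners are pendant edges. A neighbor of W outside W meets the 4-cycle, so it is adjacent to u or v, and hence equals z. Since |W|≤6, this gives (d), a contradiction. Hence (f) holds.

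*Otherwise.* By (5), the complement of S is triangle-free or linear, or S is doubled with Q≠∅. Choose v∈V(S), with v∈Q in the last case. Let I be its set of antineighbors. Then S[I] has no switchable pair. In the three respective cases it is a clique, a complete bipartite graph, or a star with isolated vertices, allowing empty parts. So it is a cograph.

Every added thread has an end outside I, hence in N[v]. Its interior therefore avoids the 2-core of G−N[v]. So does a copy of v. That 2-core is thus an induced subgraph of S[I] with twins added, which is a cograph. This gives (c), a contradiction.

The proposition follows for 𝓚₀.

**Step 4: shortened threads.** Let G° be obtained by lengthening a thread of G of length at least 50 by two. We show that if G° satisfies one of (a)–(f), so does G. We can recover G by suppressing any two consecutive interior vertices of the lengthened thread.

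Conditions (a) and (b) clearly transfer. For (c), suppress two vertices far from v. They are not in the 2-core of G°−N[v], since that graph has no induced four-vertex path. So the 2-core is unchanged.

For (f), we may assume that (b) fails. Then no pair in E⁻ or E⁺ contains an interior vertex of the thread, since those vertices lie on no triangle or 4-cycle. So these sets are unchanged. Shortening the thread by two preserves both bipartite graphs and their line graphs.

For (d) and (e), the cut has rank at most three in G°. At most nine edges of the thread cross it, since ten would contain an induced matching of size four. The thread has at least 51 interior vertices, so six consecutive ones lie on one side. Suppress the middle two. The new cut matrix is a submatrix of the old one, and the changed side still has at least four vertices. If a new side lies in a thread, so did the old side. Thus the condition transfers. ∎

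### Testing the conditions

We find the first of (a)–(f) that holds, in time O(n³). This is straightforward for (a), (b) and (f). For (c), use linear-time cograph recognition [6].

If (a)–(c) fail, then (d) holds whenever G or its complement is disconnected. If both are connected, apply Lemma 7 to their adjacency matrices, with R ranging over the pairs among three fixed vertices. Look for a thin set of size at least two.

Now suppose (a)–(d) fail. Let G+z be G with a universal vertex z added. In a cut of G+z, the side avoiding z is a homogeneous pair exactly when the rank is at most two. Indeed, three distinct 0/1 vectors with a common 1 are linearly independent. Also, G+z satisfies the hypothesis of Lemma 8, since (d) fails and G has no isolated or universal vertex.

So we search for 2-joins of G, 2-joins of its complement, and cuts of rank at most two of G+z. In each of these graphs, apply Lemma 8 to every edge xy of a spanning tree, in both orders. Let R range over the four-element subsets of seven fixed vertices, other than x and y, that have degree at least three in G.

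Every cut is covered by some such choice. The side containing R is nontrivial. Supersets of nontrivial sets are nontrivial, so it suffices to test the maximal opposite sides, ignoring z. These tests take O(n²) time per application, since G has O(n) maximal threads with at least four vertices. Thus (e) is tested in time O(n³).

### The reductions

For each condition we choose smaller graphs in 𝓚, independently of the weights, and preprocess them recursively. A query with weights w is answered as follows.

**(a)** Try all choices on the vertices of degree at least three. The other vertices induce paths and cycles.

**(b)** Delete a simplicial vertex v, and subtract w(v) from the weights of its neighbors, truncating at zero. This lowers α by exactly w(v). To recover a solution, discard vertices of new weight zero and add v if possible.

**(c)** Use α(G)=max(α(G−v), w(v)+α(G−N[v])). The second term takes O(n²) time, using rule (b) and then the cograph decomposition.

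**(f)** For uv∈E⁻ with N[v]⊆N[u], delete uv and replace w(u) by max(0,w(u)−w(v)). For uv∈E⁺ with N(v)⊆N(u), add uv and replace w(u) by w(u)+w(v). Both operations preserve α and allow a solution to be recovered. Indeed, v can replace u in a stable set when they are adjacent, and can accompany u when they are not. Operations on disjoint pairs do not interfere. Apply those for the relevant matching, and finish by a flow or matching computation.

**(d), (e)** Take the cut with |X|≤|Y|. In case (d) it is simple with B=∅, so X contains no links.

In case (e), all links in X have the same parity. This is clear if C=∅. If C≠∅, then D′=∅, and Y contains a link from A′ to B′ through C′. For otherwise Y splits into two anticomplete sets, one avoiding A′ and one avoiding B′, and the larger gives (d). This link forms a hole with every link in X, which fixes their parity.

Five queries on G[X] give α(X) and the values f₀,f_A,f_B,f_AB,δ of Lemma 4. Put p=f_A−f₀ and q=f_B−f₀, so δ≤min(p,q). Form G′ by replacing X with the first applicable gadget below.

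1. If there is no link, or A is complete to B, keep one vertex of each nonempty class A,B. Give them weights p,q.
2. If there is an A–B edge, then up to symmetry some b∈B has a neighbor a∈A and a non-neighbor â∈A. Keep these three vertices. Here δ≥0. Give (a,â,b) the weights (p,p−δ,q) if aâ is an edge, and (δ,p−δ,q) otherwise.
3. Otherwise keep a shortest link. If its length exceeds 51, shorten it to 50 or 51, preserving parity. Let ℓ be the resulting length. Give the interior vertices weight |δ|. Give the ends weights p,q if ℓ is odd, and p+|δ|,q+|δ| if ℓ is even.

Let r=⌊ℓ/2⌋|δ| for gadget 3, and r=0 otherwise. Allow a stable set of the gadget to meet neither of A,B, only A, only B, or both. Using the sign of δ given by Lemma 4, its maximum weight is respectively

r, r+p, r+q, r+p+q−δ.

These are f₀,f_A,f_B,f_AB, each decreased by f₀−r. Stable sets meeting D lie inside X. Therefore

α(G) = max(α(X), α(G′)+f₀−r).

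An optimal set is recovered by substituting the appropriate stable set of X for the gadget. Lemma 4 gives r≤f₀, so α never increases along the recursion, which bounds all weights.

Both G[X] and G′ belong to 𝓚. The gadget has at most 52 vertices. It is smaller than X: in case (d) it has at most one vertex, and in case (e) the retained subset is trivial or becomes a thread only after other vertices of X are deleted.

### Running time

Put x=|X|≤n/2 and g=max(1,x−52). In cases (d) and (e), the query time Q and preprocessing time P satisfy

Q(n) ≤ 5Q(x)+Q(n−g)+O(n²),

P(n) ≤ P(x)+P(n−g)+O(n³).

We have n³−(n−g)³ ≥ 7gn²/4. If x≥200, this exceeds 5x³ by Ω(n²), since 5x³≤5xn²/4. If x<200, the same holds for large n because 5x³ is bounded. Multiplying by n also gives n⁴−(n−g)⁴−x⁴=Ω(n³).

Cases (b) and (c) delete one vertex, at a cost of O(n²) per query and O(n³) in preprocessing. Cases (a) and (f) end the recursion in time O(n³). Induction now gives Q(n)=O(n³) and P(n)=O(n⁴).

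Preprocessing G and its complement, and then applying Theorem 3, proves Theorem 2. ∎
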